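\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title[The semigroup of local cohomology tables]{The semigroup of local cohomology tables of sequentially almost Cohen-Macaulay modules}
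\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng described the rational cone spanned by the local cohomology tables of sequentially almost Cohen-Macaulay graded modules. We determine which points of this cone are themselves tables of such modules, up to finitely many exceptions on each ray, in every dimension and over every field. The answer involves an explicit family of congruences, which first appears in dimension 4. From dimension 4 on, neither the moduli of these congruences nor the number of exceptions on a ray is bounded.
\end{abstract}

\maketitle

\section{introduction}
Fix a field $k$, and give $R=k[x_1,\ldots,x_n]$, $n\ge2$, the standard grading. Boij-S\"oderberg theory determines the Betti tables of graded $R$-modules, and the cohomology tables of vector bundles on projective space, up to a rational factor \cite{BS08,BS12,EFW,ES}. Erman raised the same problem for the local cohomology table $H^\bullet(M)$. De Stefani and Smirnov solved it for modules of dimension at most $2$ \cite{DS}, and Caviglia and De Stefani for modules of large $E$-depth \cite{CD}.

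Meng \cite{Meng} treated another class, in all dimensions. Let $M_i$ be the largest submodule of $M$ of dimension at most $i$. The module $M$ is \emph{sequentially almost Cohen-Macaulay} (saCM) if each nonzero dimension factor $M_i/M_{i-1}$ has depth at least $i-1$.

\begin{theorem}[Meng \cite{Meng}]\label{meng-intro}
The rational cone spanned by the tables of saCM modules has an explicit generating set and an explicit vertex set, obtained from Auslander transposes of modules with pure resolutions. For $n\ge3$ the vertices do not generate the cone.
\end{theorem}

For a point of the cone, this says that some unspecified multiple is the table of a module. It does not say which multiples are. For Betti tables that finer question was taken up by Erman \cite{Erman}. Eisenbud, Fl{\o}ystad and Weyman conjectured that all large integral points of an extremal ray occur \cite[Conjecture 6.1]{EFW}, and Eisenbud, Erman and Schreyer found other rays on which only the multiples of a given prime occur \cite{EES}. On the side of cohomology, Coskun, Huizenga and Smith proved maximal rank theorems for large general matrices of forms \cite{CHS}. These realize all large multiples of certain tables with natural cohomology.

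In this paper we treat every ray of Meng's cone. A module of projective dimension at most $1$ over $S_e=k[x_1,\ldots,x_e]$ has local cohomology only in positions $e$ and $e-1$. Let $K$ and $N$ be the Hilbert series of the graded duals of these two modules. The pairs $(K,N)$ span a cone $C_e$, whose generators are recalled in Section \ref{notations}. We call $p=(1-t)^e(K-N)$ the \emph{numerator} of the pair, and we write $\iota_e(K,N)$ for the corresponding table.

\begin{definition}\label{admissible}
A Laurent polynomial $q\in\Q[t,t^{-1}]$ is a \emph{partial numerator} of $(K,N)$ if there are integers $a\le b$ such that
\begin{enumerate}
\item $q$ has no terms of degree greater than $a+1$, and agrees with $p$ in degrees less than $a$;
\item $q/(1-t)^e$ agrees with $K$ in the three degrees $b,b+1,b+2$.
\end{enumerate}
A pair in $C_e$ is \emph{admissible} if $K$, $N$ and all partial numerators have integer coefficients. A table is \emph{admissible} if it equals $H_0+\sum_{e=2}^n\iota_e(h_e)$, where each $h_e\in C_e$ is admissible and $H_0$ consists of a Laurent polynomial with nonnegative integer coefficients in position $0$.
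\end{definition}

This condition is numerical and does not depend on $k$. Our main result is the following.

\begin{headthm}[Theorem \ref{main}]\label{A}
The local cohomology table of every saCM module is admissible. Conversely, on each ray of the cone, all but finitely many admissible tables are tables of saCM modules.
\end{headthm}

The core of the proof is the case of projective dimension at most $1$. For an integral $h\in C_n$, let $\delta(h)$ be the least common denominator of the coefficients of its partial numerators.

\begin{headthm}[Theorem \ref{pd1}]\label{B}
Let $h\in C_n$ be integral. If $m\,\iota_n(h)$ is the table of a module, then $\delta(h)$ divides $m$. For every sufficiently large multiple $m$ of $\delta(h)$, it is the table of an saCM module. If $n\le3$, then $\delta(h)=1$. If $n=2$, then every $m\ge1$ occurs.
\end{headthm}

One might hope to drop the congruences or the exceptions, at least after multiplying by a constant that depends only on $n$. Both hopes fail.

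\begin{headthm}[Theorem \ref{sharp}]\label{C}
Let $n\ge4$. For each prime $\ell\ge n$ there is an integral point $H$ of the cone such that $mH$ is the table of a module exactly when $\ell$ divides $m$. For each $T$ there is an admissible table $H$ such that none of $H,2H,\ldots,TH$ is the table of a module.
\end{headthm}

For example, take $n=4$, $p=7t-4$ and $N=4+9t+12t^2+12t^3+6t^4$. The multiples of this pair that occur are the multiples of $5$.

We do not determine the finite set of exceptions on each ray. Doing so would decide Fr\"oberg's conjecture (Remark \ref{froberg}). We also leave open whether the number of exceptions is bounded when $n=3$.

Meng's generators are an input to our proofs. To obtain the congruences we pair a module with a pure resolution, following Eisenbud and Schreyer \cite{ES} (see also \cite{EE}), and we analyze the case of equality. Equality forces a subcomplex with numerator $q$. The idea that a numerical gap forces a subobject, and hence a divisibility, comes from the work on Betti tables in \cite{EES}. For the converse we divide a decomposition of $h$ into rectangular blocks. The congruences make each block integral, and we show that actual tables generate the whole lattice of each rectangle.

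\subsection*{Outline}
Section \ref{notations} fixes notation and recalls Meng's results. Section \ref{congruences} proves the congruences. Section \ref{support} finds the rectangles, and Section \ref{projdim} constructs the modules. Section \ref{sacm} deduces Theorems \ref{A} and \ref{C}.

\section{notations}\label{notations}
\begin{setup}
Modules are finitely generated and graded, and maps have degree $0$. We put $\m=(x_1,\ldots,x_n)$ and $r=n-1$. We write $HS$ for the Hilbert series, $f_j$ for the coefficient of $t^j$ in a series $f$, and $x_+=\max(x,0)$. Until Section \ref{sacm} we take $e=n$.
\end{setup}

\subsection{Tables and pairs}
As in \cite{Meng}, the table $H^\bullet(M)$ is the vector of the series $\sum_j\dim_kH^i_\m(M)_jt^j$, $0\le i\le n$. A \emph{pair} is an element $h=(K,N)$ of $\Q((t))^2$ whose numerator $p=(1-t)^n(K-N)$ is a Laurent polynomial. It is \emph{integral} if $K$ and $N$ have integer coefficients. The table $\iota_n(h)$ has $K(t^{-1})$ in position $n$, $N(t^{-1})$ in position $n-1$, and zeros elsewhere.

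A map $\phi:G_1\to G_0$ of free modules has the pair
$$E(\phi)=(HS(\ker\phi),HS(\coker\phi)).$$
Here $p_i$ is the number of basis elements of degree $i$ in $G_1$ minus the number in $G_0$. Applying $\Hom(-,R(-n))$ to a resolution of length at most $1$ and using local duality, we see that $\iota_n(h)$ is the table of a module if and only if $h=E(\phi)$ for some $\phi$ with torsion cokernel.

\subsection{The generators of the cone}
Let $2\le s\le n$, $a\le b$ and $m=b-a$. Let
$$\sigma^s_{a,b}:R(-a-1)^{m+s-1}\to R(-a)^m$$
be the band matrix whose $i$-th row has $x_1,\ldots,x_s$ in columns $i,\ldots,i+s-1$ and zeros elsewhere. Its maximal minors generate $(x_1,\ldots,x_s)^m$, and its Buchsbaum-Rim complex is exact \cite[Theorem A2.10]{Eis}. So its kernel is generated in degree $b+1$, and every maximal minor occurs up to sign as a coordinate of a generator. The pair $w^s_{a,b}=E(\sigma^s_{a,b})$ is given by
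\begin{equation}\label{w}
p=(m+s-1)t^{a+1}-mt^a,\qquad N=\frac{t^a}{(1-t)^{n-s}}\sum_{i=0}^m\binom{i+s-2}{s-2}(m-i)t^i.
\end{equation}
Put $u_{a,b}=w^n_{a,b}$ and $Q_a(j)=\frac1{(r-1)!}\prod_{i=1}^{r-1}(j-a+i)$. The pair $u_{a,b}$ vanishes in degrees less than $a$, and for $j\ge a$ it has
\begin{equation}\label{u}
K_j=Q_a(j)(j-b)_+,\qquad N_j=Q_a(j)(b-j)_+.
\end{equation}
Finally let $y_a=(0,t^a/(1-t)^r)$, the pair of $x_1:R(-a-1)\to R(-a)$.

The \emph{generators} are the $u_{a,b}$ with $a\le b$, the $w^s_{a,b}$ with $s<n$ and $a<b$, and the $y_a$. The cone $C_n$ consists of their finite positive rational combinations, together with $0$. We call such an expression a \emph{decomposition}.

\begin{theorem}[Meng {\cite[Sections 3 and 4]{Meng}}]\label{meng}
\leavevmode
\begin{enumerate}
\item If $\coker\phi$ is torsion, then $E(\phi)\in C_n$.
\item The table of an saCM module is the sum of the tables of its dimension factors.
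\end{enumerate}
\end{theorem}

In the language of \cite{Meng}, $w^s_{a,b}$ with $a<b$ belongs to the degree sequence $(a,a+1,b+1,\ldots,b+s-1)$, $y_a$ belongs to $(a,a+1)$, and $u_{a,a}$ to a free module.

\begin{definition}
A pair is \emph{realizable} if it is the sum of some $E(\phi)$ with $\dim\coker\phi\le n-2$ and a nonnegative integer combination of the $y_a$.
\end{definition}

For such a $\phi$, the cokernel of the dual map has projective dimension at most $1$ and is free in codimension $1$. It is therefore torsion-free and saCM. The pair $y_a$ comes from a twist of $R/(x_1)$, and direct sums of saCM modules are saCM. Thus $\iota_n$ takes realizable pairs to tables of saCM modules. Realizable pairs are closed under addition, and every element of $C_n$ has a realizable positive multiple.

\subsection{Some lemmas on pairs}
Put $\gamma_\alpha(h)=\sum_{i>\alpha}p_i$. We have $\gamma_a(y_a)=1$ and $\gamma_\alpha(y_a)=0$ for $\alpha\ne a$, while
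\begin{equation}\label{gamma}
\gamma_\alpha(w^s_{a,b})=\begin{cases}s-1&\alpha<a,\\ b-a+s-1&\alpha=a,\\0&\alpha>a.\end{cases}
\end{equation}

\begin{lemma}\label{range}
Suppose that $h\in C_n$ has numerator supported in $[a_1,a_2+1]$ and $K_j=0$ for $j\le b_1$, where $a_1\le b_1$. Then all generators in a decomposition of $h$ have $a_1\le a\le a_2$, and those with a second index have $b\ge b_1$. If also $N_j=0$ for $j\ge b_2$, where $b_2\ge a_2$, then they are all of the form $u_{a,b}$ with $b\le b_2$.
\end{lemma}
\begin{proof}
The functionals $\gamma_\alpha$, $K_j$, $N_j$ are nonnegative on the generators. The vanishing of $\gamma_\alpha(h)$ for $\alpha>a_2$ gives $a\le a_2$, and that of $K_j$ gives $b\ge b_1$. We have $N_j=K_j=0$ for $j<a_1$. Every generator other than $u_{a,a}$ has $N_a>0$, so it has $a\ge a_1$. For $u_{a,a}$ we have $a\ge b_1\ge a_1$. The last assertion follows from \eqref{w} and \eqref{u}.
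\end{proof}

\begin{lemma}\label{row}
Let $a_1\le a_2\le b$. Suppose a pair has numerator supported in $[a_1,a_2+1]$, $K_j=0$ for $j\le b$, and $N_j=0$ for $j\ge b$. Then it is determined by its numerator, and it is a linear combination of $u_{a_1,b},\ldots,u_{a_2,b}$.
\end{lemma}
\begin{proof}
The first assertion is clear. The numerator satisfies the nontrivial equation $(p/(1-t)^n)_b=0$, so these pairs form a space of dimension at most $a_2-a_1+1$. The listed pairs lie in it and are independent by \eqref{gamma}.
\end{proof}

\begin{lemma}\label{small}
If $n\le3$, every integral pair in $C_n$ is admissible.
\end{lemma}
\begin{proof}
A partial numerator has the form $\sum_{i<a}p_it^i+\alpha t^a+\beta t^{a+1}$. For $j\ge a$, the coefficient of $t^j$ in $(\alpha t^a+\beta t^{a+1})/(1-t)^n$ is a polynomial in $j$ of degree at most $2$. It is an integer at $b,b+1,b+2$, hence at every integer. Its values at $a$ and $a+1$ are $\alpha$ and $n\alpha+\beta$.
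\end{proof}

\section{The congruences}\label{congruences}
In this section we prove that the partial numerators of $E(\phi)$ are integral. Assume $n\ge3$. After extending scalars and twisting, we may assume that $k$ is algebraically closed and that $a=0\le b$ in Definition \ref{admissible}.

Put $g=b+1$. Let $F$ be a vector space with basis $e_1,\ldots,e_{g+r}$, and let $V=k^g$. Choose linear forms $l_1,\ldots,l_{g+r}$, any $n$ of which are independent, and vectors $\eps_1,\ldots,\eps_{g+r}\in V$, any $g$ of which are independent. Define
$$\psi:R(-1)\otimes F\to R\otimes V,\qquad e_i\mapsto l_i\eps_i.$$
For a set $I$ of indices put $l_I=\prod_{i\in I}l_i$. The maximal minors of $\psi$ are nonzero multiples of the $l_I$ with $|I|=g$. For such an $I$, let $\xi_I\in k^n$ span the common kernel of the $l_i$ with $i\notin I$. For $|J|=g$ we have $l_J(\xi_I)\neq0$ exactly when $J=I$. Counting dimensions shows that the $l_I$ form a basis of $R_g$.

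By \cite[Theorem A2.10]{Eis}, the finite length module $C=\Sym^2(\coker\psi)$ has a resolution
\begin{equation}\label{pure}
\begin{split}
\cdots\to R(-g-2)\otimes\textstyle\bigwedge^{g+2}F&\to R(-2)\otimes\textstyle\bigwedge^2F\\
&\to R(-1)\otimes F\otimes V\to R\otimes\Sym^2V
\end{split}
\end{equation}
of length $n$. The map out of $\bigwedge^{g+2}F$ is given by the maximal minors of $\psi$, and all other maps are linear. In particular $C_j=0$ for $j>b$. The Buchsbaum-Rim complex shows that $\psi$ is injective on $R_b\otimes F$.

For a module $X$, let $L(X)$ be the complex
$$X_b\otimes\textstyle\bigwedge^2F\xrightarrow{\ \partial\ }X_{b+1}\otimes F\otimes V\xrightarrow{\ \partial\ }X_{b+2}\otimes\Sym^2V$$
in homological degrees $2,1,0$, with the maps of \eqref{pure}:
$$\partial(e_i\wedge e_j)=l_je_i\otimes\eps_j-l_ie_j\otimes\eps_i,\qquad\partial(e_i\otimes\eps)=l_i\eps_i\eps.$$
Write $H_i(X)$ for its homology and $\chi(X)$ for its Euler characteristic. The functor $L$ is exact, and $\chi(X)$ is a linear function of the dimensions of $X_b$, $X_{b+1}$, $X_{b+2}$. From \eqref{pure} we get
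\begin{equation}\label{free}
\begin{gathered}
H_1(R(-i))=0\text{ for all }i,\\
H_0(R(-i))=C_{b+2-i}=0\text{ for }i\le1,\qquad H_2(R(-i))=0\text{ for }i\ge0.
\end{gathered}
\end{equation}

\begin{lemma}\label{equality}
Suppose $E(\phi)$ has a partial numerator $q$ for the integers $(0,b)$. Then $H_0(\ker\phi)=0$ and $H_2(\coker\phi)=0$, for every choice of the $l_i$ and $\eps_i$.
\end{lemma}
\begin{proof}
Let $\cK,\cI,\cN$ be the kernel, image and cokernel of $\phi$. The hypothesis and \eqref{free} give
$$\chi(\cK)=\sum_{i\le1}q_i\chi(R(-i))=\sum_{i<0}p_i\dim H_2(R(-i))=\dim H_2(G_1)-\dim H_2(G_0).$$
The exact sequence $0\to H_2(\cK)\to H_2(G_1)\to H_2(\cI)\to H_1(\cK)\to0$ gives
$$\chi(\cK)=\dim H_0(\cK)+\dim H_2(G_1)-\dim H_2(\cI).$$
Since $H_2(\cI)\subset H_2(G_0)$, we obtain $H_0(\cK)=0$ and $H_2(\cI)=H_2(G_0)$. The two long exact sequences now give injections $H_2(\cN)\hookrightarrow H_1(\cI)\hookrightarrow H_0(\cK)=0$.
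\end{proof}

\begin{lemma}\label{linear}
Let $A,B$ be vector spaces and $\lambda:A\otimes R(-1)\to B\otimes R$ a map with cokernel $\cN$. Suppose $H_2(\cN)=0$ for every choice of the $l_i$ and $\eps_i$. Let $v\in A\otimes R_g$ satisfy $\lambda v=0$. Then for all $\xi,\zeta\in k^n$, the class of $\lambda(\zeta)v(\xi)\in B$ in $\cN$ is killed by $R_b$.
\end{lemma}
\begin{proof}
For $|I|=g$ write $\eps_1=\sum_{j\in I}\tau^I_j\eps_j$, and define
$$\theta:R_g\to R_b\otimes F,\qquad\theta(l_I)=\sum_{j\in I}\tau^I_jl_{I\setminus j}e_j.$$
Then $\psi\theta(f)=f\eps_1$. Write $v=\sum_Iv_Il_I$ with $v_I\in A$. The coefficient of $e_1$ in $\theta(v)$ is $v'=\sum_{I\ni1}v_Il_{I\setminus1}$. Write $\lambda v'=\sum_Ic_Il_I$ with $c_I\in B$. Neither $v'$ nor the $c_I$ depend on the $\eps_i$.

We have $\partial(\theta(v)\otimes\eps_1)=v\eps_1^2$, so $\lambda\theta(v)\otimes\eps_1$ is a cycle of $L(B\otimes R)$. By \eqref{free} it equals $\partial z$ for some $z=\sum_{i<j}z_{ij}e_i\wedge e_j$. The image of $z$ in $L(\cN)$ is a cycle, so every $z_{ij}$ is zero in $\cN$. Comparing coefficients of $e_1$ gives $\psi(\sum_{j>1}z_{1j}e_j)=(\lambda v')\eps_1$. As $\psi$ is injective on $R_b\otimes F$, we get $\sum_{j>1}z_{1j}e_j=\theta(\lambda v')$. Hence for each $j>1$,
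$$\sum_{I:\ j\in I,\ 1\notin I}\tau^I_j\,c_Il_{I\setminus j}=0\quad\text{in }\cN_b.$$
Now vary the $\eps_i$. By Cramer's rule $\tau^I_j=\pm\Delta_{(I\setminus j)\cup1}/\Delta_I$, where the $\Delta$'s are the maximal minors of the matrix $(\eps_1,\ldots,\eps_{g+r})$. These minors are pairwise nonproportional irreducible polynomials. So the rational functions $\tau^I_j$ in the sum have different poles and are linearly independent. Therefore
\begin{equation}\label{killed}
c_Il_{I\setminus j}=0\text{ in }\cN_b\qquad\text{whenever }j\in I\text{ and }1\notin I.
\end{equation}

Fix $I$ with $1\notin I$. Let $\Lambda\subset k^n$ be the two-dimensional space on which the $l_i$ with $i\notin I\cup1$ vanish. On $\Lambda$ we have $v=l_1v'+v_Il_I$, and so $l_1\lambda v'=-(\lambda v_I)l_I$. Thus $\lambda v_I=c\,l_1$ on $\Lambda$ for some $c\in B$, and $\lambda v'=-c\,l_I$ on $\Lambda$. Evaluating at $\xi_I$ gives $c=-c_I$. Since $v(\xi_I)$ is a multiple of $v_I$, the vector $\lambda(\zeta)v(\xi_I)$ is a multiple of $c_I$ for all $\zeta\in\Lambda$.

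Given independent $\xi,\zeta$, choose the $l_i$ with $i\notin I$ so that $\xi_I=\xi$ and $\Lambda=\langle\xi,\zeta\rangle$. The $l_i$ with $i\in I$ may still be chosen generally, and the resulting products $l_{I\setminus j}$ span $R_b$. So \eqref{killed} proves the claim. If $\xi,\zeta$ are dependent, then $\lambda(\zeta)v(\xi)=0$.
\end{proof}

\begin{theorem}\label{necessary}
Let $n\ge3$, and let $\phi$ be a map of free modules. Every partial numerator of $E(\phi)$ has integer coefficients.
\end{theorem}
\begin{proof}
Let $q$ be a partial numerator for $(0,b)$, and put $\cK=\ker\phi$. After splitting off isomorphisms, we may assume that $\phi$ has entries in $\m$. Sort the basis elements by degree:
$$G_1=G_1^{\le0}\oplus(A\otimes R(-1))\oplus G_1^{\ge2},\qquad G_0=G_0^{\le-1}\oplus(B\otimes R)\oplus G_0^{\ge1}.$$
Let $\lambda:A\otimes R(-1)\to B\otimes R$ be the middle block of $\phi$.

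\emph{Step 1: elements of $\cK_{b+2}$ have no component in $G_1^{\ge2}$.} Let $f$ be a coordinate of such a component, so that $\deg f\le b$. By Lemma \ref{equality} we have $H_0(\cK)=0$. Applying the coordinate projection shows that $f$ kills $C_0$, and hence $C$. Let $R'=R/(l_{g+3},\ldots,l_{g+r})$, a polynomial ring in three variables. The module $C\otimes R'$ is given by the same construction with $r=2$. The last map of its resolution \eqref{pure} is the column of maximal minors, so $\Ext^3_{R'}(C\otimes R',R')$ is a twist of $R'/\m^gR'$. This module is killed by $f$, and $\deg f<g$, so $f=0$ in $R'$. The $l_i$ can be chosen generally, so $f=0$.

\emph{Step 2: a subcomplex.} For $v\in\cK_{b+2}$ let $\bar v\in A\otimes R_g$ be its middle component. By Step 1 and minimality, $\lambda\bar v=0$. Let $A'\subset A$ be spanned by all values $\bar v(\xi)$, and let $B'\subset B$ be spanned by all $\lambda(\zeta)\bar v(\xi)$. Then $\phi$ restricts to
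$$\phi':G_1^{\le0}\oplus(A'\otimes R(-1))\to G_0^{\le-1}\oplus(B'\otimes R).$$
The source is a direct summand of $G_1$ containing $\cK_{b+2}$. Multiplying by powers of $x_1$ shows that it contains $\cK_j$ for all $j\le b+2$. So $\ker\phi'$ agrees with $\cK$ in these degrees. The numerator $p'$ of $E(\phi')$ agrees with $p$ in negative degrees. Hence $q$ is a partial numerator of $E(\phi')$ for $(0,b)$, and Lemma \ref{equality} gives $H_2(\cN')=0$ for $\cN'=\coker\phi'$.

\emph{Step 3: $\cN'_b=0$.} If $z\in\cN'_{-1}$, then the product of $z$ with the image of a basis element of $\bigwedge^{g+2}F$ in \eqref{pure} is a cycle of $L(\cN')$ in homological degree $2$. So all maximal minors of $\psi$ kill $z$, that is, $R_{b+1}\cN'_{-1}=0$. The image of $G_0^{\le-1}$ in $\cN'$ therefore vanishes in degrees at least $b$. In those degrees $\cN'$ agrees with the cokernel of $\lambda:A'\otimes R(-1)\to B'\otimes R$. Lemma \ref{linear} applies to this map and shows that $B'\otimes R_b$ maps to zero. Thus $\cN'_j=0$ for $j\ge b$.

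It follows that $p'/(1-t)^n$ and $q/(1-t)^n$ agree in degrees $b$ and $b+1$. We have $p'-q=\alpha+\beta t$ for some $\alpha,\beta\in\Q$. So $\alpha+\beta j/(j+r)=0$ for $j=b,b+1$. Hence $q=p'$, which has integer coefficients.
\end{proof}

\section{The support of a pair}\label{support}
In this section $n\ge3$ and $h\in C_n$ is fixed. For $x\in C_n$ write $x\preceq h$ if $ch-x\in C_n$ for some positive integer $c$. This property passes to positive combinations and to the terms of a decomposition. The \emph{support} of $h$ is
$$\Sigma=\{(a,b)\in\Z^2: a\le b,\ u_{a,b}\preceq h\}.$$
If $(a,b)\in\Sigma$, then $h$ has $\gamma_a>0$ and $N_a+K_{a+1}>0$. So the first coordinate is bounded on $\Sigma$. Intervals below are intervals of integers.

\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item If $w^s_{a,b}\preceq h$ with $s<n$ and $a<b$, then $\{a\}\times[b,\infty)\subset\Sigma$.
\item If $(a,b'),(a',b)\in\Sigma$ with $a<a'$ and $b<b'$, then $[a,a']\times[b,b']\subset\Sigma$.
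\item If $(a,b),(a+1,b+1)\in\Sigma$ with $a<b$, then $(a+1,b),(a,b+1)\in\Sigma$.
\item If $y_a\preceq h$ and $(a',b)\in\Sigma$ with $a<a'$, then $[a,a']\times[b,\infty)\subset\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $m=b-a$, it suffices to iterate the identity
$$(m+s)w^s_{a,b}=m\,w^s_{a,b+1}+(s-1)w^{s+1}_{a,b},$$
a variant of a relation in \cite[Section 4]{Meng}. The numerators agree by \eqref{w}. For each of the three pairs, $(1-t)^{n-s}N$ is the truncation of $-p/(1-t)^s$ to degrees at most $b$. This proves the identity.

(2) For real $j$ put $f(j)=(j-b)Q_{a'}(j)/Q_a(j)$ if $j\ge b$, and $f(j)=0$ otherwise. For $j>b$ and $1\le i<r$ put $\kappa=1/(j-b)$, $\alpha_i=1/(j-a'+i)$ and $\beta_i=1/(j-a+i)$. Then $\kappa>\alpha_i>\beta_i$, and
$$\frac{f''}f=\Big(\kappa+\sum_i(\alpha_i-\beta_i)\Big)^2-\kappa^2-\sum_i(\alpha_i^2-\beta_i^2)\ge\sum_i(\alpha_i-\beta_i)(2\kappa-\alpha_i-\beta_i)>0.$$
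So $\mu_i=f(i+1)-2f(i)+f(i-1)$ is positive for all integers $i\ge b$. For integers $j$ we have $f(j)=\sum_{i\ge b}\mu_i(j-i)_+$. By \eqref{u} and Lemma \ref{row}, there are $\nu_\alpha\in\Q$ with
\begin{equation}\label{hook}
u_{a',b}=\sum_{i=b}^{b'-1}\mu_iu_{a,i}+\sum_{\alpha=a}^{a'}\nu_\alpha u_{\alpha,b'}.
\end{equation}
Applying the functionals $\gamma_\alpha$ gives
$$\nu_{a'}=\frac{b-a'+r}{b'-a'+r},\qquad\nu_\alpha=\frac r{b'-\alpha+r}(1-\nu_{\alpha+1}-\cdots-\nu_{a'})\quad(a<\alpha<a').$$
By descending induction, $\nu_\alpha>0$ and $\nu_\alpha+\cdots+\nu_{a'}<1$ for $\alpha>a$. Adding a large multiple of $u_{a,b'}$ to \eqref{hook}, we see that $\Sigma$ contains $\{a\}\times[b,b']$ and $[a,a']\times\{b'\}$. Apply this conclusion to $(\alpha,b'),(a',b)$ for $a\le\alpha<a'$, and to $(a,i),(a',b)$ for $b<i\le b'$. This gives the whole rectangle.

(3) Take $a'=a+1$ and $b'=b+1$ in the identity \eqref{hook}. Comparing $N_b$ gives $\nu_aQ_a(b)+\nu_{a+1}Q_{a+1}(b)=0$, so $\nu_a<0$. Thus a positive combination of $u_{a+1,b}$ and $u_{a,b+1}$ equals a positive combination of $u_{a,b}$ and $u_{a+1,b+1}$.

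(4) Put $d=a'-a$. The $d\times(d+1)$ band matrix $\omega$ in $x_1,x_2$ has kernel generated by a vector $z$ of forms of degree $d$. Stack the matrices $\sigma^n_{a',b}\otimes1$ and $1\otimes\omega$. The result is a linear matrix with kernel $\{v\otimes z:v\in\ker\sigma^n_{a',b}\}$. Keep only a maximal set of rows that are independent over the fraction field of $R$, and give the basis of the source degree $a+1$. We get a map with torsion cokernel, whose kernel is isomorphic to $\ker\sigma^n_{a',b}$ as a graded module. Its pair $x$ lies in $C_n$ by Theorem \ref{meng}.

The pair $u_{a',b}-x$ has $K=0$ and $p(1)=0$, so it equals $\sum_\alpha\gamma_\alpha(u_{a',b}-x)y_\alpha$. We have $\gamma_\alpha(x)=r$ for $\alpha<a$ and $\gamma_\alpha(x)=0$ for $\alpha>a$. So only the coefficient of $y_a$ can be negative, and $x\preceq h$.

By Lemma \ref{range}, all generators in a decomposition of $x$ have first index $a$. If only $y_a$ and the $u_{a,i}$ occurred, the Hilbert polynomial of $K$ would be divisible by $Q_a$, and so would vanish at $a-r+1$. But this polynomial is $Q_{a'}(j)(j-b)$, whose roots are all larger. Hence a generator with $s<n$ occurs. Now apply (1) and (2).
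\end{proof}

A \emph{box} is a set $\{(a,b)\in[a_1,a_2]\times[b_1,b_2]:a\le b\}$, where both intervals are nonempty, $a_1\le b_1$ and $a_2\le b_2\le\infty$. Two lattice points are adjacent if their distance is $1$. We order $\Z^2$ componentwise.

\begin{proposition}\label{boxes}
The connected components of $\Sigma$ are boxes. Of two distinct components, all points of one are smaller than all points of the other. In particular, an infinite component is the last one.
\end{proposition}
\begin{proof}
By Lemma \ref{rules} (2) and (3), if $\Sigma$ contains three corners of a unit square lying in $\{a\le b\}$, then it contains the fourth. Suppose $\Sigma$ contains a finite box and a point adjacent to it. Completing unit squares one at a time along that side of the box, we see that $\Sigma$ contains the smallest box containing both. By induction, each finite connected subset of $\Sigma$ lies in a box inside $\Sigma$. Since the first coordinate is bounded, each component is a box.

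By Lemma \ref{rules} (2), points in distinct components are comparable. Replacing one of them by an adjacent point of its component cannot reverse the comparison, since no lattice point lies strictly between two adjacent ones.
\end{proof}

\section{Projective dimension 1 case}\label{projdim}
We keep the notation of Section \ref{support}, and assume $n\ge3$ until Proposition \ref{two}. Let $\cG$ be the group generated by the realizable pairs $x\preceq h$.

\begin{lemma}\label{multiples}
Suppose that for every large $m$ there is a realizable pair $x_m$ with $mh-x_m\in\cG$. Then $mh$ is realizable for every large $m$.
\end{lemma}
\begin{proof}
The integers $m\ge1$ for which $mh$ is realizable form a nonempty semigroup. We must show that their greatest common divisor $d$ is $1$. For large $m$ write $mh=x_m+x'-x''$, with $x',x''\preceq h$ realizable. Choose $c,c'\ge1$ such that $ch-x''\in C_n$ and $c'(ch-x'')$ is realizable. Then $cc'h-x''=c'(ch-x'')+(c'-1)x''$ is realizable. Hence so are $cc'h$ and $(cc'+m)h$. Thus $d$ divides every large $m$.
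\end{proof}

Say that $\phi:G_1\to G_0$ \emph{fits} $[a_1,a_2]$ if the basis of $G_0$ has degrees in $[a_1,a_2]$ and the basis of $G_1$ has degrees in $[a_1+1,a_2+1]$. The next lemma removes unwanted parts of the kernel and cokernel.

\begin{lemma}\label{extend}
Let $\phi$ fit $[a_1,a_2]$. Let $a_1\le b_1<b_2$ and $a_2\le b_2$, and put $a=\min(a_2,b_2-1)$.
\begin{enumerate}
\item There are an integer $c\ge0$ and a map $\phi_1$ fitting $[a_1,a_2]$ such that $\ker\phi_1$ vanishes in degrees $\le b_1$, and $E(\phi_1)-E(\phi)-cu_{a_1,b_1+1}$ has numerator $0$ and vanishes in degrees $>b_1$.
\item There are an integer $c\ge0$ and a map $\phi_2$ fitting $[a_1,a_2]$ such that $\coker\phi_2$ vanishes in degrees $\ge b_2$, and $E(\phi_2)-E(\phi)-cu_{a,b_2-1}$ has numerator $0$ and vanishes in degrees $<b_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the snake lemma, the pair of a block triangular map is the sum of the pairs of the diagonal blocks minus $(Z,Z)$, where $Z$ is the Hilbert series of the image of the connecting map.

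(1) Let $\sigma=\sigma^n_{a_1,b_1+1}$ and consider $\left(\begin{smallmatrix}\sigma&\eta\\0&\phi\end{smallmatrix}\right)$. The connecting map $\ker\phi\to\coker\sigma$ is induced by $\eta$, and it vanishes in degrees $>b_1$. Suppose $0\ne v\in(\ker\phi)_{b_1}$. Let $f\ne0$ be its coordinate at some basis element, of degree $\alpha$.

We use a theorem of Buchsbaum and Eisenbud \cite{BE}: if an $m\times m'$ matrix with $m<m'$ has maximal minors of grade $m'-m+1$, then these minors generate the annihilator of its cokernel. So $\coker\sigma$ has annihilator $\m^{b_1+1-a_1}$. The form $x_1^{\alpha-a_1}f$ has degree $b_1-a_1$, so it fails to kill some generator $z$ of $\coker\sigma$. Let $\eta$ send the chosen basis element to $x_1^{\alpha-a_1}z$, and the other basis elements to $0$. As $(\ker\sigma)_{b_1}=0$, the kernel in degree $b_1$ becomes smaller. Repeat until it is zero. The kernel is torsion-free, so it then vanishes in all lower degrees.

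(2) Let $\sigma=\sigma^n_{a,b_2-1}$ and consider $\left(\begin{smallmatrix}\phi&\eta\\0&\sigma\end{smallmatrix}\right)$. The connecting map $\ker\sigma\to\coker\phi$ vanishes in degrees $<b_2$. The coordinates of the elements of $(\ker\sigma)_{b_2}$ span $R_{b_2-1-a}$, and $G_0$ is generated in degrees at most $a_2\le a+1$. So as $\eta$ varies, the spaces $\eta((\ker\sigma)_{b_2})$ span $(G_0)_{b_2}$. As $(\coker\sigma)_{b_2}=0$, a suitable $\eta$ makes the cokernel in degree $b_2$ smaller if it is nonzero. Repeat until it is zero. The cokernel is generated in degrees at most $b_2$, so it then vanishes in all higher degrees.
\end{proof}

For a finite box $D$ with bounds $a_1,a_2,b_1,b_2$, let $W(D)$ be the group of integral pairs that have numerator supported in $[a_1,a_2+1]$, $K_j=0$ for $j\le b_1$, and $N_j=0$ for $j\ge b_2$.

\begin{proposition}\label{lattice}
If $D\subset\Sigma$ is a finite box, then $W(D)\subset\cG$.
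\end{proposition}
\begin{proof}
The pairs $u_{a,b}$ with $(a,b)\in D$ lie in $\cG\cap W(D)$.

\emph{Case 1: $b_1<b_2$.} The map
$$\pi(K,N)=(p_{a_1},\ldots,p_{a_2+1};K_{b_1+1},\ldots,K_{b_2-1})$$
is injective on $W(D)$. So it suffices to show that $\pi(\cG\cap W(D))$ contains every integer vector. Let $\phi$ be any map fitting $[a_1,a_2]$, and apply the two parts of Lemma \ref{extend} in turn. We obtain a map $\phi'$ with cokernel of finite length and $E(\phi')\in W(D)$. By Theorem \ref{meng} and Lemma \ref{range} we have $E(\phi')\preceq h$, so $E(\phi')\in\cG$. Also $\pi(E(\phi'))-\pi(E(\phi))$ is an integer combination of the $\pi(u_{a,b})$ with $(a,b)\in D$. Hence $\pi(E(\phi))\in\pi(\cG\cap W(D))$.

The maps $0\to R(-a)$ for $a_1\le a\le a_2$, together with $x_1:R(-a_2-1)\to R(-a_2)$, have $K=0$ and generate all values of the first group of coordinates. For $b_1<j<b_2$, the map $\sigma^2_{a_1,j-1}$ has kernel $R(-j)$. These maps give a unitriangular matrix in the second group of coordinates. So we obtain every integer vector.

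\emph{Case 2: $b_1=b_2=b$.} Let $x\in W(D)$. By Lemma \ref{row}, after adding integer multiples of the $u_{a,b}$ we may assume that $x$ is a positive combination of them. Then $x\preceq h$, and some multiple $m_0x$ is the pair of a direct sum $\phi$ of maps $\sigma^n_{a,b}$. Since $x$ has an integral numerator, $\phi$ has the form $F_1^{m_0}\oplus F'\to F_0^{m_0}\oplus F'$ with $F_0,F_1,F'$ free. Add the identity of $(F')^{m_0-1}$ and put $G_i=F_i\oplus F'$. We get a map $G_1^{m_0}\to G_0^{m_0}$ that is bijective in degree $b$, and $G_0$ is generated in degrees at most $b$. By Lemma \ref{row}, any map $G_1^m\to G_0^m$ that is bijective in degree $b$ has pair $mx$.

We use a theorem of Derksen and Makam \cite[Theorem 1.8]{DM}, which rests on the regularity lemma of \cite{IQS}. Let $X_1,\ldots,X_c$ be square matrices of equal size over an infinite field. If $\sum X_i\otimes T_i$ is invertible for some square matrices $T_i$, then such $T_i$ exist in every sufficiently large size. Take the $X_i$ to be the maps induced in degree $b$ by a basis of $\Hom(G_1,G_0)_0$. For large $m$, the determinant in degree $b$ is then a nonzero polynomial on $\Hom(G_1^m,G_0^m)_0$.

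If $k$ is infinite, this shows that $mx$ is realizable for all large $m$. If $k$ is finite, the polynomial takes a nonzero value over the extension of degree $d$ for every large $d$, and restriction of scalars realizes $dmx$. In both cases $mx\in\cG$ for all large $m$, so $x\in\cG$.
\end{proof}

An infinite component requires control of the Hilbert polynomial of $N$.

\begin{lemma}\label{tails}
Let $a\in\Z$. Let $P$ be an integer-valued polynomial of degree at most $n-3$ that is zero or has positive leading coefficient. For every large $m$, some direct sum of maps $\sigma^s_{a,b}$ has a cokernel with Hilbert polynomial $mP$.
\end{lemma}
\begin{proof}
We may assume $P\ne0$. For $1\le d\le n-2$ and $b>a$, let $P_{d,b}$ be the Hilbert polynomial of $\coker\sigma^{n-d}_{a,b}$. By \eqref{w},
$$P_{d,b}(j)=\sum_{i=0}^{b-a}c_i\binom{j-a-i+d-1}{d-1},\qquad c_i=\binom{i+n-d-2}{n-d-2}(b-a-i).$$
The mean of $i$ with weights $c_i$ tends to infinity with $b$. So for $d\ge2$, the ratio of the second coefficient of $P_{d,b}$ to its leading coefficient tends to $-\infty$. If we cancel a positive leading term of degree $d-1\ge1$ against $P_{d,b}$ with $b$ large, the remainder therefore has a positive leading term again. By induction, every rational polynomial of degree at most $n-3$ with positive leading coefficient is a positive combination of the $P_{d,b}$.

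The $P_{d,a+1}$ with $d\le\deg P+1$ form a $\Z$-basis of the integer-valued polynomials of degree at most $\deg P$. Apply the last paragraph to $P$ minus a small positive multiple of their sum. We find that some $m_0P$ is a nonnegative integer combination of the $P_{d,b}$ in which every element of this basis occurs. Then $(cm_0+i)P$ is a nonnegative integer combination for $0\le i<m_0$ and all large $c$.
\end{proof}

\begin{proposition}\label{sufficient}
If $n\ge3$ and $h\in C_n$ is admissible, then $mh$ is realizable for every large $m$.
\end{proposition}
\begin{proof}
Fix a decomposition of $h$. Assign each term $u_{a,b}$ or $w^s_{a,b}$ to the component of $\Sigma$ containing $(a,b)$, and call these components \emph{used}. By Lemma \ref{rules} (1), a term with $s<n$ is assigned to an infinite component. Let $D_1<\cdots<D_c$ be the finite used components, and let $h_i$ be the sum of the terms assigned to $D_i$. Put $h_\infty=h-\sum h_i$.

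\emph{Step 1: each partial sum $h'=h_1+\cdots+h_i$ is integral.} Write $h''=h-h'$, and mark the data of $h'$ and $h''$ with primes. Let $(a,b)$ be the largest point of $D_i$. If there is a next used component, let $(a',b')$ be its smallest point. By Lemma \ref{rules} (4), each $y_\alpha$ in the decomposition has $\alpha\ge a$, and also $\alpha\ge a'$ when $a'$ is defined.

We have $K'_j=K_j$ for $j\le b$ and $N'_j=0$ for $j\ge b$. So it suffices to prove that $p'$ is integral. Note that $p'$ has degree at most $a+1$.
\begin{itemize}
\item Suppose there is no next component, or $b'\ge b+2$. Then $p''$ has no terms of degree less than $a$, and $K''_j=0$ for $j\le b+2$. So $p'$ is a partial numerator of $h$, and it is integral because $h$ is admissible.
\item Suppose $a'\ge a+2$. Then $p'$ is the part of $p$ in degrees at most $a+1$.
\item Otherwise $(a',b')=(a+1,b+1)$, because the two points are not adjacent, and $a=b$ by Lemma \ref{rules} (3). Now $N''_j=0$ for $j\le a$ and $N'_j=0$ for $j\ge a$, so $N'$ is integral. Also $K'_j=K_j$ for $j\le a+1$. Thus $K'-N'$ is integral in degrees at most $a+1$, and so $p'$ is integral.
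\end{itemize}
It follows that $h_\infty$ is integral and that $h_i\in W(D_i)$. By Proposition \ref{lattice}, $h-h_\infty\in\cG$.

\emph{Step 2: the last block.} If no infinite component is used, then $h_\infty=\sum_\alpha\gamma_\alpha(h_\infty)y_\alpha$ is realizable, and Lemma \ref{multiples} finishes the proof.

Otherwise let $D$ be the infinite component, with bounds $a_1,a_2,b_1,\infty$. By Lemma \ref{rules} (4), each $y_\alpha$ in the decomposition has $\alpha\ge a_1$. For $\alpha>a_2$ its coefficient is the integer $\gamma_\alpha(h_\infty)$. The sum of the coefficients of all the $y_\alpha$ is also an integer, because it is $(n-2)!$ times the coefficient of $j^{n-2}$ in the Hilbert polynomial of $N$. Let $z$ be the sum of the $y$-terms of the decomposition, with $y_\alpha$ replaced by $y_{a_2}$ whenever $\alpha<a_2$. Then $z$ is realizable.

The pair $h^*=h_\infty-z$ is integral, its numerator is supported in $[a_1,a_2+1]$, and $K^*_j=0$ for $j\le b_1$. The Hilbert polynomial $P$ of $N^*$ is a nonnegative combination of Hilbert polynomials of modules $\coker\sigma^s_{a,b}$ and of the polynomials $Q_\alpha-Q_{a_2}$ with $\alpha<a_2$. So $P$ satisfies the hypothesis of Lemma \ref{tails}.

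For large $m$, apply that lemma with $a=a_2$, and then Lemma \ref{extend} (1). We get a map $\phi$ fitting $[a_1,a_2]$ whose kernel vanishes in degrees at most $b_1$ and whose cokernel has Hilbert polynomial $mP$. In particular $E(\phi)$ is realizable. For large $b_2$,
$$mh^*-E(\phi)\in W(D\cap\{b\le b_2\})\subset\cG.$$
Now apply Lemma \ref{multiples} with $x_m=E(\phi)+mz$.
\end{proof}

In two variables no multiple is needed.

\begin{proposition}\label{two}
If $n=2$, every integral pair in $C_2$ is realizable.
\end{proposition}
\begin{proof}
Fix a decomposition of the pair. By \eqref{u}, the second difference of $K$ at $b$ is the total coefficient of the $u_{a,b}$ with this $b$. These numbers are nonnegative integers, so $K_j=\sum_{l=1}^\rho(j-b_l)_+$ for some $b_1\le\cdots\le b_\rho$. Put
$$c_i(j)=\sum_{l\le i}(b_l-j)_+,\qquad Z_i(j)=(N_j-c_i(j))_+\qquad(0\le i\le\rho).$$
We claim that $Z_i(j-1)\le Z_i(j)$ if $i=\rho$ or $N_j<c_{i+1}(j)$.

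Let $\kappa=c_i(j-1)-c_i(j)$, the number of $l\le i$ with $b_l\ge j$. If the inequality fails, then $N_{j-1}-N_j\ge\kappa+1$ by integrality. So the terms $u_{a,b}$ with $a<j\le b$ have total coefficient at least $\kappa+1$. This forces $i<\rho$. The contribution of these terms to $N_j$ is at least the sum of the $\kappa+1$ smallest nonnegative numbers $b_l-j$, and that sum is at least $c_{i+1}(j)$. This proves the claim.

Put $Y_i(j)=Z_{i-1}(j)-Z_i(j)=\min(Z_{i-1}(j),(b_i-j)_+)$. By the claim, $Y_i(j)<b_i-j$ implies $Y_i(j-1)\le Y_i(j)$. By Macaulay's theorem there is an ideal $I_i\subset R$ of finite colength with $\dim_k(R/I_i)_{b_i-1-j}=Y_i(j)$ for all $j$. The torsion-free module $I_i(b_i-1)$ has the pair with coefficients $((j-b_i)_+,Y_i(j))$. After subtracting these pairs we are left with $(0,Z_\rho)$. The function $Z_\rho$ is integral, nondecreasing, eventually constant, and zero for $j\ll0$. So this pair is a sum of pairs $y_a$.
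\end{proof}

\begin{theorem}\label{pd1}
Let $h\in C_n$ be integral. Then $\delta(h)$ is finite, and it equals $1$ if $n\le3$. If $m\,\iota_n(h)$ is the table of a module, then $\delta(h)$ divides $m$. For all large multiples $m$ of $\delta(h)$, and for all $m\ge1$ if $n=2$, it is the table of an saCM module.
\end{theorem}
\begin{proof}
The partial numerators of $mh$ are $m$ times those of $h$. Theorem \ref{necessary} and Lemma \ref{small} therefore give the divisibility. They also give the finiteness of $\delta(h)$, since some multiple of $h$ is realizable. The pair $\delta(h)h$ is admissible, so the rest follows from Propositions \ref{sufficient} and \ref{two}.
\end{proof}

\section{Tables of saCM modules}\label{sacm}
\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The table of every saCM module is admissible.
\item If $H$ is admissible, then $mH$ is the table of an saCM module for every large $m$.
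\item On each ray of the cone, all but finitely many admissible tables are tables of saCM modules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{meng} (2), the table is the sum of the tables of the dimension factors. Consider the factor of dimension $e$. Extending $k$ to an infinite field and taking a linear Noether normalization turns it into an $S_e$-module with the same table. For $e\ge2$ this module has projective dimension at most $1$. Its table is $\iota_e(h_e)$, where $h_e$ is admissible by Theorem \ref{meng} (1), Theorem \ref{necessary} and Lemma \ref{small}. For $e=1$ the module is free. Its table is $\iota_2$ of a sum of pairs $y_a$, which we add to $h_2$; the result is admissible by Lemma \ref{small}. The factor of dimension $0$ gives $H_0$.

(2) Write $H=H_0+\sum\iota_e(h_e)$ as in Definition \ref{admissible}. By Theorem \ref{pd1}, for large $m$ each $m\,\iota_e(h_e)$ is the table of an saCM module over $S_e=R/(x_{e+1},\ldots,x_n)$. Take the direct sum of these modules and of suitable twists of $k$.

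(3) Let $H$ be the smallest nonzero integral point of the ray. The integers $m$ for which $mH$ is the table of an saCM module form a nonempty semigroup. It contains all large multiples of its greatest common divisor $d$. If $mH$ is admissible, then $d$ divides $m$ by (2).
\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge4$.
\begin{enumerate}
\item For each prime $\ell\ge n$ there is an integral $h\in C_n$ such that $m\,\iota_n(h)$ is the table of a module if and only if $\ell$ divides $m$.
\item For each $T$ there is an admissible $h\in C_n$ such that $m\,\iota_n(h)$ is not the table of a module for any $1\le m\le T$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take
$$h=\tfrac1\ell\big(u_{0,\ell-3}+(\ell-3)u_{0,\ell-1}+2u_{0,\ell}\big).$$
By \eqref{w}, its numerator is that of $u_{0,\ell-1}$. We have $K_j=0$ for $j\le\ell-3$ and $N_j=0$ for $j\ge\ell$. In the two remaining degrees, $K_{\ell-2}=Q_0(\ell-2)/\ell$ and $K_{\ell-1}=2Q_0(\ell-1)/\ell$. These are integers because $2\le r-1<\ell$. So $h$ is integral. The numerator of $\frac1\ell u_{0,\ell-3}$ is a partial numerator of $h$ for $(a,b)=(0,\ell-3)$, and its constant term is $-(\ell-3)/\ell$. Hence $\ell$ divides $\delta(h)$. On the other hand $\ell h$ is realizable. Now apply Theorem \ref{pd1}.

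(2) Put $c=6T$ and $f(j)=(j-b)_+^2/Q_0(j)$ for $j\ge0$. As $b\to\infty$, the ratio $Q_0(j)/Q_0(b)$ tends to $1$ uniformly for $b-1\le j\le b+c$. So for large $b$, the numbers $\mu_i=f(i+1)-2f(i)+f(i-1)$ are positive for $b\le i<b+c$. The numerators of $u_{0,b+c}$ and $u_{0,b+c+1}$ span $\Q+\Q t$. We can therefore choose positive rationals $\mu_{b+c}$ and $\mu_{b+c+1}$ so that
$$h=\sum_{i=b}^{b+c+1}\mu_iu_{0,i}$$
has an integral numerator. We have $K_j=(j-b)_+^2$ for $j\le b+c$ and $N_j=0$ for $j>b+c$, so $h$ is integral. Thus $h\in W(D)$ for the box $D=\{0\}\times[b,b+c+1]\subset\Sigma$. By Proposition \ref{lattice} and Lemma \ref{multiples}, all large multiples of $h$ are realizable. So $\delta(h)=1$, and $h$ is admissible.

Suppose $mh=E(\phi)$. A nonzero element of $(\ker\phi)_{b+1}$ generates a free submodule. Hence $mc^2\ge\dim_kR_{c-1}\ge\binom{c+2}3>c^3/6$, that is, $m>T$.
\end{proof}

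\begin{remark}\label{froberg}
Let $k$ be infinite, and let $d_1,\ldots,d_c$ be positive integers with $c\ge n$. Let $N$ be the series $\prod(1-t^{d_i})/(1-t)^n$, truncated before its first nonpositive coefficient. Fr\"oberg \cite{Fro} proved that $N$ is a lexicographic lower bound for the Hilbert series of a quotient of $R$ by forms of these degrees, and conjectured that general forms attain it. Let $h$ be the pair with this $N$ and numerator $\sum t^{d_i}-1$. If the conjecture holds for these degrees, then $h$ is realizable.

Conversely, suppose $h=E(\phi)$. Then $\phi$ maps $\bigoplus R(-d_i)\oplus F'$ to $R\oplus F'$ for some free $F'$. A general map between these modules is invertible on the $F'$ block, so its cokernel is a quotient of $R$ by forms of degrees $d_i$. By semicontinuity its Hilbert series is at most $N$ coefficientwise, and so it equals $N$. An exact list of the tables of saCM modules would therefore decide Fr\"oberg's conjecture.
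\end{remark}

\begin{thebibliography}{99}
\bibitem{BS08} M. Boij and J. S\"oderberg, \emph{Graded Betti numbers of Cohen-Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. (2) 78 (2008), 85--106.
\bibitem{BS12} M. Boij and J. S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory 6 (2012), 437--454.
\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{What annihilates a module?}, J. Algebra 47 (1977), 231--243.
\bibitem{CD} G. Caviglia and A. De Stefani, \emph{Decomposition of local cohomology tables of modules with large E-depth}, J. Pure Appl. Algebra 225 (2021), 106635.
\bibitem{CHS} I. Coskun, J. Huizenga and G. Smith, \emph{Stability and cohomology of kernel bundles on projective space}, arXiv:2204.10247.
\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63; arXiv:1512.03393.
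\bibitem{DS} A. De Stefani and I. Smirnov, \emph{Decomposition of graded local cohomology tables}, Math. Z. 297 (2021), 1--24.
\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.
\bibitem{EE} D. Eisenbud and D. Erman, \emph{Categorified duality in Boij-S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017), 2657--2695.
\bibitem{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, \emph{Filtering free resolutions}, Compos. Math. 149 (2013), 754--772.
\bibitem{EFW} D. Eisenbud, G. Fl{\o}ystad and J. Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier 61 (2011), 905--926.
\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.
\bibitem{Erman} D. Erman, \emph{The semigroup of Betti diagrams}, Algebra Number Theory 3 (2009), 341--365.
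\bibitem{Fro} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985), 117--144.
\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017), 717--763.
\bibitem{Meng} C. Meng, \emph{Local cohomology tables of sequentially almost Cohen-Macaulay modules}, arXiv:2111.07536.
\end{thebibliography}

\end{document}
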